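\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\numberwithin{equation}{section}
\newcommand{\Ss}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A sharp Schwarz lemma for singular solutions to the GJMS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal form of the a priori estimate for conformal metrics of constant positive $Q$-curvature on domains of the sphere, at every real order below the dimension. We prove that such a metric, unless it is round, is touched from below at each point by a round metric of curvature greater than one, centered in the hyperbolic convex hull of the singular set. Consequently it is smaller than the Kulkarni--Pinkall metric, and its sectional curvature is at most the ratio of the two metrics. This gives the best constant in the universal upper bound, together with sharp gradient and Hessian estimates. The results appear to be new already for constant scalar curvature. The proof rests on convex extensions of the solution to the solid light cone and on Riesz potentials in dimensions $n+2$ and $n+4$.
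\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of singular Yamabe metrics, from their asymptotics to the compactness of their moduli spaces, starts from a bound for the conformal factor by a power of the distance to the singular set. The same is true for Branson's $Q$-curvatures and their fractional relatives. This bound plays the role that the Ahlfors--Schwarz lemma \cite{Ahl} plays in negative curvature. In negative curvature, however, one knows the extremal metric. In positive curvature the bound is proved by contradiction, and the proof identifies neither the constant nor the extremal.

Here we identify both, in all dimensions and at all subcritical orders. The answer follows from a stronger statement, a global one-sided comparison with round metrics, which also controls the first and second derivatives sharply.

Let $n\geqslant2$ and $0<s<n/2$, and put
\[
\gamma=\frac n2-s,\qquad p=\frac{n+2s}{n-2s},\qquad\text{so that}\qquad \gamma p=\gamma+2s=n-\gamma .
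\]
Let $P_{2s}$ be the conformally covariant operator of order $2s$ on the round sphere $(\Ss^n,g_0)$ \cite{GJMS,GZ}. Let $\Lambda\subsetneq\Ss^n$ be closed and $\Omega=\Ss^n\setminus\Lambda$. The metric $g=u^{2/\gamma}g_0$ has the same $Q$-curvature of order $2s$ as $g_0$ when
\begin{equation}\tag{$\mathcal Q_{2s}$}\label{eq:Q}
P_{2s}u=\frac{\Gamma(n/2+s)}{\Gamma(n/2-s)}\,u^p\quad\text{in}\quad\Omega .
\end{equation}
For $s=1$ this says $R_g=n(n-1)$. Up to the constant in \eqref{eq:Q}, the inverse of $P_{2s}$ is
\[
G\nu(x)=c_{n,s}\int_{\Ss^n}(1-x\cdot y)^{-\gamma}\ud\nu(y),\qquad G1=1 .
\]
Here we identify a function $f$ with the measure $f\sigma$, where $\sigma$ is the round probability measure.

\begin{definition}\label{def:sol}
A solution on $\Omega$ is a function $u=G\nu$, locally bounded in $\Omega$, where $\nu$ is a nonzero finite positive measure such that $\mathsf m:=\nu-u^p\sigma$ is a nonnegative measure supported in $\Lambda$.
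\end{definition}

A solution is lower semicontinuous, is bounded below by a positive constant and belongs to $L^p(\Ss^n)$. It is smooth in $\Omega$ by the local regularity of Riesz potentials. The definition imposes no restriction on $\Lambda$. It includes every complete conformal metric with $R_g=n(n-1)$ on a domain of $\Ss^n$ and, for integer $s$, every smooth positive solution to \eqref{eq:Q} with finitely many singularities (Appendix~\ref{app}).

Round metrics are conveniently described in Minkowski space $\R^{n+1,1}$. We write $X=(X_0,X')$ and
\[
\la X,Y\ra=X_0Y_0-X'\cdot Y',\qquad \V=\{X:X_0>|X'|\},\qquad \hat x=(1,x)\quad\text{for}\quad x\in\Ss^n .
\]
For $b\in\V$ we set $|b|=\la b,b\ra^{1/2}$ and
\[
U_b(x)=\la\hat x,b\ra^{-\gamma},\qquad g_b=U_b^{2/\gamma}g_0=\la\hat x,b\ra^{-2}g_0 .
\]
The metric $g_b$ has constant curvature $|b|^2$. Its center is the point $b/|b|$ of hyperbolic space $\mathbb H^{n+1}=\{b\in\V:|b|=1\}$. The functions $U_b$ with $|b|=1$ are the \emph{spherical solutions}. We will use their characterization by Chen, Li and Ou \cite{CLO} and by Li \cite{Li}.

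\begin{theoremletter}\label{thmA}
If $u\in L^{p+1}(\Ss^n)$ is positive and $u=G(u^p)$, then $u$ is spherical.
\end{theoremletter}

Spherical solutions can concentrate anywhere, so they obey no estimate. Schoen \cite{Sch} and Pollack \cite{Pol} showed that complete singular metrics do obey one. We quote their result for comparison only.

\begin{theoremletter}\label{thmB}
Let $s=1$, let $\Lambda\neq\varnothing$, and let $g=u^{2/\gamma}g_0$ be complete on the domain $\Omega$ with $R_g=n(n-1)$. Then every round ball with closure in $\Omega$ has convex boundary for $g$, and $u\leqslant C\,\mathrm{dist}(\cdot,\Lambda)^{-\gamma}$ for a universal constant $C$.
\end{theoremletter}

The sharp version involves two objects that depend only on the conformal geometry of $\Omega$.

\begin{definition}
We denote by $\C_\Lambda$ the convex cone generated by $\{\hat y:y\in\Lambda\}$, so that $\C_\Lambda\cap\mathbb H^{n+1}$ is the hyperbolic convex hull of $\Lambda$. If $\Lambda$ has at least two points, the Kulkarni--Pinkall metric \cite{KP} is $g_\Omega(x)=\inf_B g_B(x)$. Here $B$ runs over the round balls with $x\in B\subset\Omega$, and $g_B$ is the Poincar\'e metric of $B$, of curvature $-1$.
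\end{definition}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $u$ be a solution on $\Omega$ which is not spherical. For every $x\in\Omega$ there exists $b\in\C_\Lambda$ with $|b|>1$ such that
\[
u\geqslant U_b\quad\text{on}\quad\Ss^n\qquad\text{and}\qquad u(x)=U_b(x).
\]
\end{theorem}

In particular $\Lambda$ has at least two points. The first consequence is the Schwarz lemma of the title.

\begin{corollary}\label{cor:geo}
Let $u$ be as in Theorem~\ref{thm:main} and $g=u^{2/\gamma}g_0$. Define the function $\kappa$ on $\Omega$ by $g_\Omega=\kappa g$. Then
\[
g<g_\Omega\qquad\text{and}\qquad \sec_g\leqslant\kappa\quad\text{in}\quad\Omega .
\]
If $s=1$, then also $\sec_g\geqslant\frac12\big(n-(n-2)\kappa\big)$.
\end{corollary}

After stereographic projection from any point, the estimates become explicit.

\begin{corollary}\label{cor:flat}
Let $u$ be as in Theorem~\ref{thm:main}, write $g=h^{-2}\mathrm dx^2$, and let $d(x)$ be the Euclidean distance from $x$ to $\Lambda\cap\R^n$. For $x\in\Omega\cap\R^n$ and $y\in\R^n$,
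\begin{equation}\label{eq:twopoint}
h(y)\leqslant h(x)+\nabla h(x)\cdot(y-x)+\frac{h(x)}{d(x)^2}|y-x|^2 .
\end{equation}
Moreover, in $\Omega\cap\R^n$,
\begin{equation}\label{eq:flat}
1+|\nabla h|^2<\frac{4h^2}{d^2},\qquad \nabla^2h\leqslant\frac{2h}{d^2}\,I,\qquad h^{-\gamma}<\Big(\frac2d\Big)^{\gamma}.
\end{equation}
\end{corollary}

The function $h^{-\gamma}$ is the flat conformal factor. For instance, every complete singular solution of $-\Delta U=\frac{n(n-2)}4U^{\frac{n+2}{n-2}}$ satisfies $U<(2/d)^{\frac{n-2}2}$. None of these constants can be improved.

\begin{theorem}\label{thm:sharp}
Let $b\in\C_\Lambda$ with $|b|=1$.
\begin{enumerate}
\item[\rm(a)] If $\Lambda$ consists of two points, then $U_b$ is a limit in $C^2_{\rm loc}(\Omega)$ of solutions whose metrics are complete on $\Omega$.
\item[\rm(b)] If $\Lambda$ is the closure of its interior, then $U_b$ is a uniform limit of non-spherical solutions on $\Omega$.
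\end{enumerate}
In both cases $g_\Omega$ is the pointwise supremum of the metrics of non-spherical solutions. The three inequalities in \eqref{eq:flat} are optimal for every $n$ and $s$, even among complete metrics.
\end{theorem}

\begin{remark}
The curvature bounds are sharp as well. For the cylinder $g=\kappa^{-1}(\mathrm dt^2+g_{\Ss^{n-1}})$ with $n\geqslant3$, the upper bound is attained. If $s=1$, then $\kappa=n/(n-2)$ and the lower bound is attained too.
\end{remark}

\begin{remark}
By Schoen and Yau \cite{SY}, the universal cover of a closed locally conformally flat manifold of positive scalar curvature is conformal to a domain in $\Ss^n$. Corollary~\ref{cor:geo} therefore applies to every such manifold with $R_g=n(n-1)$ and infinite fundamental group. Complete examples with rough singular sets are constructed in \cite{LZ}.
\end{remark}

We now relate these results to earlier work. Upper bounds of the form $Cd^{-\gamma}$ for local solutions are due to Caffarelli, Gidas and Spruck \cite{CGS} and to Chen and Lin \cite{CL} when $s=1$. They were extended to other orders in \cite{CJSX,JX,DY}. The convexity of round balls was extended to other orders by Qing and Raske \cite{QR} and by Chang, Han and Yang \cite{CHY}. That convexity is a first order condition and yields $|\nabla h|\leqslant2h/d$. It also follows from Theorem~\ref{thm:main}, because $g$ and $g_b$ agree to first order at $x$ and a round ball in $\Omega$ lies in a hemisphere of $g_b$.

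To our knowledge, sharp bounds were previously available only for radial solutions. For $s=1$ they can be read off from the Fowler equation. For radial solutions with $s\geqslant1$, Andrade, DelaTorre, K\"onig, Ratzkin, Wei and Yang \cite[Lemma~2.2]{ADK} recently proved the one-variable form of our Hessian estimate and deduced the sharp upper bound. Their argument uses the log-concavity of a kernel on the line and does not apply without symmetry. In spirit, \eqref{eq:twopoint} is close to Hamilton's matrix Harnack inequality \cite{Ham} and to Andrews' noncollapsing estimate \cite{And}.

The proof of Theorem~\ref{thm:main} has three parts. First, we extend $u$ to convex homogeneous functions on $\V$. Homogeneous extension off the light cone is the device behind the construction of the operators in \cite{GJMS}, and the convexity is what we add. Second, we extend $G$ to the solid cone. The first and second derivatives of the extended operator are the Green operators of the same order on $\Ss^{n+2}$ and $\Ss^{n+4}$, so it preserves monotonicity and convexity. Such dimension shifts are classical for radial functions, and one appears in the cited lemma of \cite{ADK}. Third, we move a round sphere continuously toward $\Lambda$, as in the method of moving spheres. The property carried along is the existence of a monotone convex extension, rather than a reflection inequality.

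The paper is organized as follows. Section~\ref{sec:lorentz} collects some Lorentzian geometry. Section~\ref{sec:spherical} studies the round metrics lying below a solution. In Section~\ref{sec:ext} we introduce convex extensions and the map that improves them, and in Section~\ref{sec:est} we estimate their gradients. Section~\ref{sec:main} contains the proofs of Theorem~\ref{thm:main} and its corollaries, and Section~\ref{sec:sharp} that of Theorem~\ref{thm:sharp}.

\begin{remark}
Our estimates concern solutions defined on the whole sphere, as in Theorem~\ref{thmB}, and not local solutions. The bound $g<g_\Omega$ holds for every $\Lambda$, but we show that $g_\Omega$ is the exact upper envelope only for the sets in Theorem~\ref{thm:sharp}.
\end{remark}

\section{Lorentzian coordinates}\label{sec:lorentz}

Let $e_0=(1,0)$ and let $\B\subset\R^{n+1}$ be the open unit ball. We identify $z\in\B$ with $(1,z)\in\V$, and a homogeneous function on $\V$ with its restriction to $\B$. The derivative along a constant vector $\xi\in\R^{n+1,1}$ is written $\partial_\xi$, and $\partial_0=\partial_{e_0}$. It is always taken on $\V$ before restricting to $\B$.

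If $\Phi$ is homogeneous of degree $-n$ on the light cone, then $\int\Phi(\hat y)\ud\sigma(y)$ is Lorentz invariant. Hence Definition~\ref{def:sol} is M\"obius invariant. Reducing to $b=|b|e_0$, we also find
\begin{equation}\label{eq:bubble}
G(U_b^p)=|b|^{-2s}U_b\qquad\text{and}\qquad\int_{\Ss^n}U_b^{p+1}\ud\sigma=|b|^{-n}.
\end{equation}
For $\xi\in\R^{n+1,1}$ we put
\[
B_\xi=\{x\in\Ss^n:\la\hat x,\xi\ra<0\}.
\]
The round balls are the sets $B_\xi$ with $\la\xi,\xi\ra=-1$, and the Poincar\'e metric of such a ball is $\la\hat x,\xi\ra^{-2}g_0$.

\begin{lemma}\label{lm:compact}
Let $x\in B_\xi$. There is $c>0$ such that $\la X,b\ra\geqslant cb_0$ whenever $(X,\xi')$ is close enough to $(\hat x,\xi)$, $b\in\overline\V$ and $\la b,\xi'\ra\geqslant0$.
\end{lemma}

\begin{proof}
We have $\hat x-\delta\xi\in\V$ for a small $\delta>0$. So $X-\delta\xi'$ stays in a compact subset of $\V$, and $\la X,b\ra\geqslant\la X-\delta\xi',b\ra\geqslant cb_0$.
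\end{proof}

The next description of $g_\Omega$ is known \cite{KP}, and we recall its short proof.

\begin{lemma}\label{lm:KP}
If $\Lambda$ has at least two points and $x\in\Omega$, then $g_\Omega(x)=\max\{g_b(x):b\in\C_\Lambda,\ |b|=1\}$.
\end{lemma}

\begin{proof}
Let $x\in B_\xi\subset\Omega$ with $\la\xi,\xi\ra=-1$, and put $a=-\la\hat x,\xi\ra$. Then $e=\hat x/a-\xi$ belongs to $\mathbb H^{n+1}$. For $b\in\C_\Lambda$ with $|b|=1$ we get $\la\hat x,b\ra=a\la e,b\ra+a\la\xi,b\ra\geqslant a$. Thus $g_b(x)\leqslant g_\Omega(x)$.

Conversely, by Lemma~\ref{lm:compact} the function $\la\hat x,\cdot\ra$ attains its minimum $a$ on $\C_\Lambda\cap\mathbb H^{n+1}$, say at $b$. Minimality gives $\la\hat x,b'\ra\geqslant a\la b,b'\ra$ for all $b'\in\C_\Lambda$. So $\xi=\hat x/a-b$ satisfies $\la\xi,\xi\ra=-1$, $B_\xi\subset\Omega$ and $\la\hat x,\xi\ra=-a$. Hence $g_\Omega(x)\leqslant g_b(x)$.
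\end{proof}

\section{Spherical metrics below a solution}\label{sec:spherical}

From here until the end of Section~\ref{sec:main}, $u$ is a non-spherical solution on $\Omega$. Then $\Lambda\neq\varnothing$ by Theorem~\ref{thmA}. The function $w=u^{-1/\gamma}$ is bounded, upper semicontinuous and positive almost everywhere. We consider the closed convex set
\[
\K=\{b\in\R^{n+1,1}:\la\hat y,b\ra\geqslant w(y)\ \text{for all}\ y\in\Ss^n\}.
\]

\begin{lemma}\label{lm:K}
If $\la\hat y,b\ra\geqslant w(y)$ for almost every $y$, then $b\in\K$, $b\in\V$ and $|b|>1$.
\end{lemma}

\begin{proof}
Clearly $b\in\overline\V\setminus\{0\}$ and $U_b\leqslant u$ almost everywhere. If $b$ were null, then $U_b^p$ would have a singularity of order $2\gamma p>n$, contradicting $u\in L^p$. So $b\in\V$.

The average of the kernel $(1-\cdot\,y)^{-\gamma}$ over any geodesic ball centered at $x$ is at most $C(1-x\cdot y)^{-\gamma}$. By dominated convergence, $u(x)$ is the limit of the averages of $u$ over small balls whenever it is finite. Thus $U_b\leqslant u$ everywhere.

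Let $e=b/|b|$ and $I=\int uU_e^p\ud\sigma$. By \eqref{eq:bubble} and Jensen's inequality,
\[
I=\int U_e\ud\nu\geqslant\int(u/U_e)^p\,U_e^{p+1}\ud\sigma\geqslant I^p .
\]
So $I\leqslant1$. Equality would force $\mathsf m=0$ and $u=U_e$, which is excluded. Finally, $|b|^{-\gamma}=\int U_bU_e^p\ud\sigma\leqslant I<1$.
\end{proof}

\section{Convex extensions}\label{sec:ext}

\begin{definition}
An extension of $u$ is a convex function $v:\V\to(0,\infty)$, homogeneous of degree $-\gamma$, such that $\lim_{r\to1}v(1,rx)=u(x)$ for almost every $x\in\Ss^n$.
\end{definition}

Convexity on the whole cone is stronger than convexity on $\B$, as the following lemma shows.

\begin{lemma}\label{lm:convex}
Let $F:\V\to(0,\infty)$ be convex and homogeneous of degree $-a<0$. Assume that $f(x)=\lim_{r\to1}F(1,rx)$ is integrable on $\Ss^n$.
\begin{enumerate}
\item[\rm(a)] The function $W=F^{-1/a}$ is concave, and every positive power of $F$ is convex. Each $X\in\V$ has a supporting vector $b\in\overline\V$, meaning that $W\leqslant\la\cdot,b\ra$ on $\V$ with equality at $X$.
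\item[\rm(b)] Almost everywhere, $|\nabla F|\leqslant-\sqrt2\,\partial_0F$ in the Euclidean norm. If $\xi=(1,z)$ with $z\in\B$, then $-\partial_\xi F\geqslant-(1-|z|)\partial_0F$.
\item[\rm(c)] $F\in W^{1,1}(\B)$ with trace $f$, and $F$ is at most the harmonic extension of $f$ to $\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $W$ is positive and homogeneous of degree one, and $\{W\geqslant1\}=\{F\leqslant1\}$ is convex. Hence $W$ is concave, and its negative powers are convex. A supporting linear function is positive on $\V$, so $b\in\overline\V$. This proves (a). At points of differentiability $-\partial_\xi F=aW^{-a-1}\la\xi,b\ra$, which gives (b).

By convexity $F(1,rx)\leqslant(1-r)F(e_0)+rf(x)$, so $F(1,r\,\cdot)\to f$ in $L^1(\Ss^n)$. Euler's identity reads $-\partial_0F=aF+z\cdot\nabla_zF$ on $\B$. By the divergence theorem, the integral of this nonnegative function over $\{|z|<r\}$ stays bounded as $r\to1$. Together with (b) this shows $F\in W^{1,1}(\B)$. The last assertion holds because $F$ is subharmonic in $\B$.
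\end{proof}

For $j=1,2$, let $G_j$ be the operator of order $2s$ on $\Ss^{n+2j}$ with $G_j1=1$. Its kernel is a positive multiple of $(1-x\cdot y)^{-\gamma-j}$. Projection onto the first $n+1$ coordinates identifies functions on $\overline\B$ with functions on $\Ss^{n+2j}$ that are invariant under rotations of the last $2j$ coordinates. In this way $G_j$ acts on functions on $\overline\B$. Formula \eqref{eq:bubble} in dimension $n+2j$ gives
\begin{equation}\label{eq:ridge}
G_j\big(\la\cdot,b\ra^{-\gamma p-j}\big)=|b|^{-2s}\la\cdot,b\ra^{-\gamma-j}\quad\text{on}\quad\overline\B,\qquad b\in\V .
\end{equation}
The round measure of $\Ss^{n+2}$ projects to a multiple of Lebesgue measure on $\B$. Therefore $G_1$ is a contraction of $L^1(\B)$.

Given $F$ homogeneous of degree $-\gamma p$, we define $\mathcal SF$, homogeneous of degree $-\gamma$, by
\begin{equation}\label{eq:S}
\mathcal SF(X)=-\frac1{\gamma p}\sum_{A=0}^{n+1}X_A\,G_1\Big(\frac{\partial F}{\partial X_A}\Big)(z),\qquad X=(1,z).
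\end{equation}

\begin{proposition}\label{prop:S}
If $F\in C^2(\overline\B)$, then $\mathcal SF=G(F|_{\Ss^n})$ on $\Ss^n$. Moreover, for every $\xi$,
\begin{equation}\label{eq:inter}
\partial_\xi\mathcal SF=\frac1p\,G_1(\partial_\xi F)\qquad\text{and}\qquad
\partial_\xi^2\mathcal SF=\frac{\gamma+1}{p(\gamma p+1)}\,G_2(\partial_\xi^2F)\quad\text{in}\quad\B .
\end{equation}
\end{proposition}

\begin{proof}
If $F=\la\cdot,b\ra^{-\gamma p}$ with $b\in\V$, then \eqref{eq:ridge} gives $\mathcal SF=|b|^{-2s}\la\cdot,b\ra^{-\gamma}$. The three identities then follow from \eqref{eq:bubble} and \eqref{eq:ridge}. These functions span a dense subspace of $C^2(\overline\B)$, because the derivatives of $(1-z\cdot\beta)^{-\gamma p}$ in $\beta$ at $\beta=0$ are nonzero multiples of all the monomials in $z$. The operator $\mathcal S$ and the three right-hand sides are continuous from $C^2$ to $C^0$. So the identities pass to the limit, first as distributions and hence classically.
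\end{proof}

The equation for $u$ enters the argument through the next proposition.

\begin{proposition}\label{prop:T}
To each extension $v$ of $u$ one can associate an extension $Tv$ such that, for every $\xi$ and almost every $X\in\B$,
\begin{equation}\label{eq:T}
-\partial_\xi Tv=G_1\big(-v^{p-1}\partial_\xi v\big)+\gamma c_{n,s}\int_\Lambda\frac{\la\xi,\hat y\ra}{\la X,\hat y\ra^{\gamma+1}}\ud\mathsf m(y).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:convex}, $F=v^p$ is convex on $\V$ and lies in $W^{1,1}(\B)$ with trace $u^p$. Let $\chi$ be a smooth probability density with compact support in $\B$, and set
\[
F_\varepsilon(X)=\int F\big(X_0,(1-2\varepsilon)X'+\varepsilon X_0\eta\big)\chi(\eta)\ud\eta .
\]
This is an average of compositions of $F$ with linear maps, so it is convex and homogeneous. It is smooth on $\overline\B$, and $F_\varepsilon\to F$ in $W^{1,1}(\B)$.

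The second identity in \eqref{eq:inter} shows that $\mathcal SF_\varepsilon$ is convex on $\V$. By \eqref{eq:S} and the first identity, $\mathcal SF_\varepsilon\to\mathcal SF$ in $W^{1,1}(\B)$. Hence $\mathcal SF$ is convex and satisfies the first identity in \eqref{eq:inter}. Its trace is $G(u^p)$, since the trace operator and $G$ are continuous into $L^1(\Ss^n)$. It is positive by \eqref{eq:S} and Lemma~\ref{lm:convex}(b), because the kernel of $G_1$ has a positive lower bound.

We now define
\[
Tv(X)=\mathcal SF(X)+c_{n,s}\int_\Lambda\la X,\hat y\ra^{-\gamma}\ud\mathsf m(y).
\]
The last term is convex and homogeneous. Its radial limit is $G\mathsf m$, since $1-rx\cdot y\geqslant r(1-x\cdot y)$. Thus $Tv$ has radial limit $G(u^p)+G\mathsf m=u$ almost everywhere, and \eqref{eq:T} follows by differentiation.
\end{proof}

\section{Uniform estimates}\label{sec:est}

By Lemma~\ref{lm:convex}(c), an extension of $u$ is bounded on every subset of $\B$ at positive distance from $\Lambda$. Finitely many applications of $T$ give the same property for the gradient.

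\begin{lemma}\label{lm:grad}
There is $k=k(n,s)\geqslant1$ such that, for any extension $v$, the gradient of $T^kv$ is bounded on every subset of $\B$ at positive distance from $\Lambda$.
\end{lemma}

\begin{proof}
We work on $\Ss^{n+2}$, which contains $\Lambda$ as a closed subset. The kernel of $G_1$ is bounded away from the diagonal and belongs to $L^\rho$ for some $\rho>1$. Put $\delta=1-1/\rho$. Suppose that $\partial_0v\in L^r_{\rm loc}(\Ss^{n+2}\setminus\Lambda)$, which is true for $r=1$. Then $v^{p-1}\partial_0v$ lies in the same space. It is also integrable on all of $\Ss^{n+2}$, by Lemma~\ref{lm:convex}(c) applied to $v^p$. The last term in \eqref{eq:T} is locally bounded off $\Lambda$. Young's inequality therefore gives
\[
\partial_0Tv\in L^{\tilde r}_{\rm loc}(\Ss^{n+2}\setminus\Lambda),\qquad 1/\tilde r=\max\{1/r-\delta,0\}.
\]
After $k\geqslant1/\delta$ steps $\partial_0T^kv$ is locally bounded off $\Lambda$. Lemma~\ref{lm:convex}(b) concludes the proof.
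\end{proof}

\begin{definition}
A vector $\xi$ is admissible if $\la\hat y,\xi\ra>0$ for all $y\in\Lambda$. An admissible vector is good if for every $x\in B_\xi$ there is $b\in\K$ with
\begin{equation}\label{eq:good}
\la\hat x,b\ra=w(x)\qquad\text{and}\qquad\la b,\xi\ra\geqslant0 .
\end{equation}
\end{definition}

\begin{lemma}\label{lm:good}
An admissible vector $\xi$ is good if and only if $u$ has an extension $v$ with $\partial_\xi v\leqslant0$.
\end{lemma}

\begin{proof}
Suppose that $\xi$ is good, and define on $\overline\V$
\[
W(X)=\inf\{\la X,b\ra:b\in\K,\ \la b,\xi\ra\geqslant0\}.
\]
Then $W(\hat x)\geqslant w(x)$, with equality for $x\in B_\xi$. Let $\la\hat x,\xi\ra>0$ and $a>w(x)$. Since $w$ is bounded and upper semicontinuous, $b=ae_0+t\hat x$ lies in $\K$ for large $t$. It then also satisfies $\la b,\xi\ra\geqslant0$, while $\la\hat x,b\ra=a$. So $W(\hat x)=w(x)$ at these points too, and hence almost everywhere on $\Ss^n$.

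The function $W$ is finite, concave and upper semicontinuous, so it is continuous along segments in $\overline\V$. It is nondecreasing in the direction $\xi$, and $W(X)\geqslant|X|>0$ on $\V$ by Lemma~\ref{lm:K}. Thus $v=W^{-\gamma}$ is the required extension.

Conversely, let $v$ be such an extension and $W=v^{-1/\gamma}$. Any supporting vector $b$ of $W$ satisfies $\la b,\xi\ra\geqslant0$, and $b\in\K$ by Lemma~\ref{lm:K}. Let $x\in B_\xi$ be a point where $W(1,rx)\to w(x)$. By Lemma~\ref{lm:compact}, the supporting vectors at $(1,rx)$ remain bounded as $r\to1$, and any limit point satisfies \eqref{eq:good}. Such points $x$ are dense in $B_\xi$, and $w$ is continuous on $B_\xi\subset\Omega$. A second application of Lemma~\ref{lm:compact} gives \eqref{eq:good} at every point of $B_\xi$.
\end{proof}

\section{Comparison result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
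We show that every admissible vector is good, and then conclude by duality. There are four steps.

\medskip\noindent{\bf Step 1.} An admissible limit of good vectors is good.

Let $\xi_j\to\xi$ with $\xi_j$ good, and let $x\in B_\xi$. For large $j$ we have $x\in B_{\xi_j}$, so there is $b_j\in\K$ satisfying \eqref{eq:good} for $\xi_j$. The sequence $b_j$ is bounded by Lemma~\ref{lm:compact}, and a limit point satisfies \eqref{eq:good} for $\xi$.

\medskip
For the next two steps we fix a good vector $\xi$, and set
\[
2c_1=\min_{y\in\Lambda}\la\hat y,\xi\ra>0,\qquad N=\{X\in\B:\la X,\xi\ra>c_1\}.
\]
The set $\B\setminus N$ is at positive distance from $\Lambda$. For $X\in N$ and $\tau>0$ we have
\[
\la X+\tau\xi,X+\tau\xi\ra\geqslant2\tau c_1+\tau^2\la\xi,\xi\ra .
\]
We can therefore fix a small $\tau>0$ such that $N+\tau\xi$ has compact closure in $\V$.

\medskip\noindent{\bf Step 2.} There are an extension $v$ and constants $c_0,C>0$ such that
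\begin{equation}\label{eq:strict}
\partial_\xi v\leqslant-c_0\quad\text{in}\quad\B\qquad\text{and}\qquad|\nabla v|\leqslant C\quad\text{in}\quad\B\setminus N .
\end{equation}

Lemma~\ref{lm:good} provides an extension $v_0$ with $\partial_\xi v_0\leqslant0$. Since $\xi$ is admissible, \eqref{eq:T} shows that all the extensions $v_j=T^jv_0$ have this property. Take $v=v_k$, with $k$ from Lemma~\ref{lm:grad}. This gives the second bound. Both kernels in \eqref{eq:T} have positive lower bounds, so the first bound holds unless $\mathsf m=0$ and $\partial_\xi v_{k-1}=0$ almost everywhere.

In that case $v_{k-1}(X)=v_{k-1}(X+\tau\xi)$ for $X\in N$, so $v_{k-1}$ is bounded on $N$. It is also bounded on $\B\setminus N$. Then $u$ is bounded and $u=G(u^p)$. By Theorem~\ref{thmA} it is spherical, contrary to our assumption.

\medskip\noindent{\bf Step 3.} The vector $\xi'=\xi-\varepsilon e_0$ is good for all small $\varepsilon>0$. Consequently, every admissible vector is good.

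For small $\varepsilon$ the vector $\xi'$ is admissible. Let $v$ be as in Step~2. In $\B\setminus N$ we have $\partial_{\xi'}v\leqslant-c_0+C\varepsilon\leqslant0$.

In $N$ we have no gradient bound, and we use convexity instead. By homogeneity, \eqref{eq:strict} gives $\partial_\xi v\leqslant-c_0X_0^{-\gamma-1}$ on $\V$. Integrating along the segment from $X$ to $X+\tau\xi$, we find $c_2>0$ with
\[
v(X+\tau\xi)\leqslant v(X)-c_2\quad\text{for all}\quad X\in N .
\]
The function $v$ is uniformly continuous on a neighborhood of the closure of $N+\tau\xi$. So for small $\varepsilon$ we have $v(X+\tau\xi')\leqslant v(X)$ for all $X\in N$, and convexity yields
\[
\partial_{\xi'}v(X)\leqslant\frac{v(X+\tau\xi')-v(X)}\tau\leqslant0 .
\]
Thus $\partial_{\xi'}v\leqslant0$ on $\V$, and $\xi'$ is good by Lemma~\ref{lm:good}.

Now let $\xi$ be any admissible vector. All the vectors $\xi_t=\xi+te_0$ with $t\geqslant0$ are admissible. For large $t$ the set $B_{\xi_t}$ is empty, so $\xi_t$ is good. Let $t_*$ be the infimum of those $t\geqslant0$ such that $\xi_{t'}$ is good for all $t'\geqslant t$. By Step~1, $\xi_{t_*}$ is good, and what we have just proved forces $t_*=0$.

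\medskip\noindent{\bf Step 4.} For every $x\in\Omega$, the set $\K_x=\{b\in\K:\la\hat x,b\ra=w(x)\}$ meets $\C_\Lambda$.

Choose an admissible $\xi_0$ with $x\in B_{\xi_0}$, corresponding to a small ball around $x$. By Step~3, $\K_x$ is not empty. Since $w$ is differentiable at $x$, any two elements of $\K_x$ define functions with the same value and gradient at $x$, so they differ by a multiple of $\hat x$. Moreover, $\K_x$ is closed, lies in $\V$, and is invariant under adding positive multiples of $\hat x$. It is therefore a ray,
\[
\K_x=b_*+[0,\infty)\hat x .
\]
Step~3 now shows that $\la b_*,\xi\ra\geqslant0$ for every admissible $\xi$ with $\la\hat x,\xi\ra<0$. Adding $\varepsilon\xi_0$ and letting $\varepsilon\to0$, we obtain the same inequality for every $\xi$ that is nonnegative on the convex cone
\[
\C'=\C_\Lambda-[0,\infty)\hat x .
\]
This cone is closed, being generated by a compact set on which $\xi_0$ is positive. By the separation theorem $b_*\in\C'$. Hence $b=b_*+t\hat x\in\C_\Lambda$ for some $t\geqslant0$.

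Finally, $|b|>1$ by Lemma~\ref{lm:K}, and the theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geo}]
Let $b$ be given by Theorem~\ref{thm:main} at $x$. By Lemma~\ref{lm:KP},
\[
|b|^2g(x)=g_{b/|b|}(x)\leqslant g_\Omega(x),
\]
so $1<|b|^2\leqslant\kappa(x)$. Write $g=e^{2\phi}g_b$, where $\phi\geqslant0$ and $\phi(x)=0$. Then $\nabla\phi(x)=0$ and $\nabla^2\phi(x)\geqslant0$. In any orthonormal frame at $x$, the conformal change formula gives
\[
\sec_g(e_i,e_j)=a_i+a_j,\qquad a_i=\tfrac12|b|^2-\nabla^2\phi(e_i,e_i)\leqslant\tfrac12\kappa(x).
\]
This is the upper bound. If $s=1$, then $R_g=n(n-1)$ means $\sum_ia_i=n/2$, and the lower bound follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
In stereographic coordinates $g_b=h_b^{-2}\mathrm dy^2$, where
\[
h_b(y)=\la\check y,b\ra,\qquad \check y=\Big(\frac{|y|^2+1}2,\ y,\ \frac{|y|^2-1}2\Big).
\]
We have $\la\check y,\check z\ra=\frac12|y-z|^2$, and $\check y$ pairs to $1$ with the null vector $(1,0,1)$ of the pole. So for $b\in\C_\Lambda$,
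\[
h_b(y)=t+\frac12\sum_it_i|y-z_i|^2\qquad\text{with}\quad t,t_i\geqslant0,\quad z_i\in\Lambda\cap\R^n .
\]
With $\mu=\sum_it_i$ this gives
\[
\nabla^2h_b=\mu I,\qquad \mu\leqslant\frac{2h_b(x)}{d(x)^2},\qquad |b|^2=2\mu h_b-|\nabla h_b|^2 .
\]
For the vector $b$ of Theorem~\ref{thm:main} we have $h\leqslant h_b$, the two functions agree to first order at $x$, and $|b|>1$. This proves \eqref{eq:twopoint} and the first two inequalities in \eqref{eq:flat}. The third follows from the first.
\end{proof}

\section{Delaunay metrics and optimality}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) We use the variational construction of Delaunay metrics from \cite{JX}. Send $\Lambda$ to $\{0,\infty\}$, so that $g_\Omega=\mathrm dt^2+g_{\Ss^{n-1}}$ with $t=\log|x|$. For $g=V(t)^{2/\gamma}g_\Omega$, the equation $u=G(u^p)$ becomes
\[
V=K*V^p,\qquad K(t)=c\int_{\Ss^{n-1}}(\cosh t-\omega_1)^{-\gamma}\ud\omega .
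\]
The kernel $K$ is positive and decays exponentially. At the origin it is bounded if $s>1/2$, logarithmic if $s=1/2$, and $O(|t|^{2s-1})$ if $s<1/2$. As $n\geqslant2$, it follows that $K\in L^r$ for some $r>(p+1)/2$.

Convolution with $K$ is therefore compact from $L^{(p+1)/p}(\R/L\mathbb Z)$ to $L^{p+1}(\R/L\mathbb Z)$. So the form $\int f\,K*f$ has a nonnegative maximizer $f_L$ on the unit sphere of the first space. A fixed test function shows that the maximum $J_L$ is bounded below by a positive constant for $L\geqslant1$. The function $V_L=J_L^{-1/(p-1)}f_L^{1/p}$ satisfies
\[
V_L=K*V_L^p,\qquad\int_0^LV_L^{p+1}\ud t=J_L^{-(p+1)/(p-1)}\leqslant C .
\]
Iterating Young's inequality shows that $V_L$ is bounded, hence continuous and positive. Being periodic, it defines a complete metric.

By Corollary~\ref{cor:geo} we have $V_L<1$, so the family $V_L$ is equicontinuous. The equation gives $\max V_L\geqslant\|K\|_{L^1}^{-1/(p-1)}$. Translate a maximum point to $0$ and let $L\to\infty$ along a subsequence. The limit is a positive solution in $L^{p+1}(\R)$. By Theorem~\ref{thmA} it is spherical, and being radial it is centered on the geodesic from $0$ to $\infty$. Translations in $t$ produce every center on this geodesic. Interior regularity gives convergence in $C^2_{\rm loc}(\Omega)$.

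\medskip
(b) By approximation we may take $b$ in the interior of $\C_\Lambda$, and by M\"obius invariance $b=e_0$. Then $0$ is an interior point of the convex hull of $\Lambda$ in $\R^{n+1}$. The barycenters of smooth probability densities supported in the interior of $\Lambda$ form a dense convex subset of this hull. So one such density $\rho$ satisfies $\int x\rho\ud\sigma=0$. The matrix $\int x\otimes x\,\rho\ud\sigma$ is invertible.

On spherical harmonics of degree $\ell$, the compact operator $G$ has eigenvalue $\prod_{i<\ell}\frac{\gamma+i}{n-\gamma+i}$. This equals $1/p$ only for $\ell=1$. Consider the equation
\[
1+\varphi=G\big((1+\varphi)^p+(\varepsilon+a\cdot x)\rho\big)
\]
for $a\in\R^{n+1}$ and $\varphi\in C(\Ss^n)$ with $\int x\varphi\ud\sigma=0$. Its linearization in $(\varphi,a)$ at zero is an isomorphism onto $C(\Ss^n)$. The implicit function theorem gives solutions with $\varphi=O(\varepsilon)$. Projecting onto the linear functions and using $\int x\rho\ud\sigma=0$, we find $a=o(\varepsilon)$. Thus $\mathsf m=(\varepsilon+a\cdot x)\rho$ is nonnegative and nonzero for small $\varepsilon>0$. So $1+\varphi$ is a non-spherical solution on $\Omega$, and it tends uniformly to $1=U_{e_0}$.

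\medskip
The statement about the supremum now follows from Lemma~\ref{lm:KP} and Corollary~\ref{cor:geo}. Finally, let $a\in\R^n$ with $|a|<1$, and put $\lambda=(1-|a|^2)^{1/2}$. Let $\Lambda$ consist of the endpoints of a chord of the unit sphere with midpoint $a$. The spherical solution with
\[
h_b(y)=\frac{\lambda^2+|y-a|^2}{2\lambda}
\]
is centered on the geodesic joining these points. At $x=0$ we have $d=1$, $1+|\nabla h_b|^2=4h_b^2$ and $\nabla^2h_b=2h_bI$. If $a=0$, then also $h_b^{-\gamma}=2^\gamma$ there. By (a), the inequalities in \eqref{eq:flat} are optimal.
\end{proof}

\appendix

\section{Integral formulation}\label{app}

We record why the usual geometric solutions satisfy Definition~\ref{def:sol}. Both arguments are standard; see \cite{SY,JX,DY}.

Let $s=1$, and let $g$ be complete on the domain $\Omega$ with $R_g=n(n-1)$. By \cite[Theorem~2.7]{SY}, $\partial\Omega$ has Hausdorff dimension at most $(n-2)/2$. So $\Lambda=\partial\Omega$, and this set has zero capacity and zero measure. In a flat chart the conformal factor is positive and superharmonic off $\Lambda$, so it extends superharmonically across $\Lambda$. Hence $u=G\nu$ for a finite positive measure $\nu$ that equals $u^p\sigma$ on $\Omega$.

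Now let $s$ be an integer and let $u>0$ be a smooth solution to \eqref{eq:Q}. Assume that the $2\varepsilon$-neighborhood $A_\varepsilon$ of $\Lambda$ satisfies $\sigma(A_\varepsilon)=o(\varepsilon^{n-\gamma})$, as it does when $\Lambda$ is finite. Take cutoffs $0\leqslant\eta_\varepsilon\leqslant1$ which vanish near $\Lambda$, equal $1$ outside $A_\varepsilon$, and satisfy $|\nabla^j\eta_\varepsilon|\leqslant C\varepsilon^{-j}$. Put $p'=p/(p-1)$ and $q=2sp'=n-\gamma$, so that $q-2s=q/p$. Then
\[
|P_{2s}(\eta_\varepsilon^q)|\leqslant C\eta_\varepsilon^{q/p}\big(1+\varepsilon^{-2s}1_{A_\varepsilon}\big)\qquad\text{and}\qquad\|\varepsilon^{-2s}1_{A_\varepsilon}\|_{L^{p'}}\to0 .
\]
Testing \eqref{eq:Q} with $\eta_\varepsilon^q$ and applying H\"older's inequality gives $u\in L^p(\Ss^n)$. Testing with $\psi\eta_\varepsilon$ for smooth $\psi$ then shows that \eqref{eq:Q} holds on $\Ss^n$ in the sense of distributions. Therefore $u=G(u^p)$.

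\begin{thebibliography}{99}

\bibitem{Ahl} L.~V. Ahlfors, An extension of Schwarz's lemma, \emph{Trans. Amer. Math. Soc.} {\bf 43} (1938) 359--364.

\bibitem{ADK} J.~H. Andrade, A.~DelaTorre, T.~K\"onig, J.~Ratzkin, J.~Wei and H.~Yang, Classification of Delaunay-type singular solutions to higher-order fractional Yamabe equations, arXiv:2612.27151 (2026).

\bibitem{And} B.~Andrews, Noncollapsing in mean-convex mean curvature flow, \emph{Geom. Topol.} {\bf 16} (2012) 1413--1418.

\bibitem{CGS} L.~Caffarelli, B.~Gidas and J.~Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, \emph{Comm. Pure Appl. Math.} {\bf 42} (1989) 271--297.

\bibitem{CJSX} L.~Caffarelli, T.~Jin, Y.~Sire and J.~Xiong, Local analysis of solutions of fractional semi-linear elliptic equations with isolated singularities, \emph{Arch. Ration. Mech. Anal.} {\bf 213} (2014) 245--268.

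\bibitem{CHY} S.-Y.~A. Chang, Z.-C. Han and P.~Yang, Some remarks on the geometry of a class of locally conformally flat metrics, \emph{Progr. Math.} {\bf 333} (2020) 37--56.

\bibitem{CL} C.-C. Chen and C.-S. Lin, Local behavior of singular positive solutions of semilinear elliptic equations with Sobolev exponent, \emph{Duke Math. J.} {\bf 78} (1995) 315--334.

\bibitem{CLO} W.~Chen, C.~Li and B.~Ou, Classification of solutions for an integral equation, \emph{Comm. Pure Appl. Math.} {\bf 59} (2006) 330--343.

\bibitem{DY} X.~Du and H.~Yang, Local behavior of positive solutions of higher order conformally invariant equations with a singular set, \emph{Calc. Var. Partial Differential Equations} {\bf 60} (2021).

\bibitem{GJMS} C.~R. Graham, R.~Jenne, L.~J. Mason and G.~A.~J. Sparling, Conformally invariant powers of the Laplacian, I: Existence, \emph{J. London Math. Soc.} {\bf 46} (1992) 557--565.

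\bibitem{GZ} C.~R. Graham and M.~Zworski, Scattering matrix in conformal geometry, \emph{Invent. Math.} {\bf 152} (2003) 89--118.

\bibitem{Ham} R.~S. Hamilton, A matrix Harnack estimate for the heat equation, \emph{Comm. Anal. Geom.} {\bf 1} (1993) 113--126.

\bibitem{JX} T.~Jin and J.~Xiong, Asymptotic symmetry and local behavior of solutions of higher order conformally invariant equations with isolated singularities, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 38} (2021) 1167--1216.

\bibitem{KP} R.~S. Kulkarni and U.~Pinkall, A canonical metric for M\"obius structures and its applications, \emph{Math. Z.} {\bf 216} (1994) 89--129.

\bibitem{LZ} W.~Li and H.~Zhang, Singular Yamabe metrics on complements of closed sets, arXiv:2610.21963 (2026).

\bibitem{Li} Y.~Y. Li, Remark on some conformally invariant integral equations: the method of moving spheres, \emph{J. Eur. Math. Soc.} {\bf 6} (2004) 153--180.

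\bibitem{Pol} D.~Pollack, Compactness results for complete metrics of constant positive scalar curvature on subdomains of $S^n$, \emph{Indiana Univ. Math. J.} {\bf 42} (1993) 1441--1456.

\bibitem{QR} J.~Qing and D.~Raske, On positive solutions to semi-linear conformally invariant equations on locally conformally flat manifolds, arXiv:math/0509415 (2005).

\bibitem{Sch} R.~Schoen, On the number of constant scalar curvature metrics in a conformal class, \emph{Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math.} {\bf 52} (1991) 311--320.

\bibitem{SY} R.~Schoen and S.-T. Yau, Conformally flat manifolds, Kleinian groups and scalar curvature, \emph{Invent. Math.} {\bf 92} (1988) 47--71.

\end{thebibliography}

\end{document}
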